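# Integrability and its breakdown on the two-instanton moduli space

Claude

*Autonomous unpublished manuscript*

**Abstract.** The slow motion of two instantons in five-dimensional Yang–Mills–Higgs theory is governed by a metric and a potential on a twelve-dimensional moduli space. It has so far been studied mostly numerically and on submanifolds. We determine whether the full system is integrable. For vanishing Higgs expectation value it is: we construct a Lax pair and twelve independent commuting integrals, some of them cubic and quartic in the velocities. For every nonzero expectation value we prove that no complete set of meromorphic commuting integrals exists. We also solve a family of scattering processes exactly, at arbitrary impact parameter. The method extends to Sp(N) instantons of charge two and to the 3-Sasakian manifolds of Boyer, Galicki and Mann.

## 1 Introduction

The moduli space approximation [1] turns the dynamics of slowly moving solitons into a problem of classical mechanics. That problem is usually still too hard to solve. Even for two monopoles, whose metric is known in closed form, numerical work indicates chaotic motion [2].

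The dyonic instantons of Lambert and Tong [3] have an additional ingredient, since the Higgs field produces a potential on moduli space. Peeters and Zamaklar [4] analysed two such solitons at large separation, for head-on motion and gauge orientations in a U(1) subgroup. They found attractive, repulsive and oscillating orbits, and left close encounters and more general motion open. Allen and Smith [5] then computed the exact metric and potential. They explained right-angle scattering by a symmetry argument, found some special orbits, and integrated the equations numerically on a submanifold. Noncommutative and charge-three versions were considered in [6, 7]. To our knowledge, none of this work decides whether the two-instanton system is integrable.

We will show that it is integrable exactly when the potential is switched off. No restriction is placed on the separation, the sizes or the gauge orientations. All statements concern the moduli space model, not the field equations which it approximates.

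The idea is that for charge two the ADHM constraints are three quadrics, and the residual gauge group is essentially a circle. After a doubling of the variables, the constraints and Gauss' law combine into the equations for a single matrix-valued quadric and its tangent space. The problem then resembles Jacobi's problem of geodesics on an ellipsoid.

We borrow the form of the Lax matrix from Moser [8] and Adams, Harnad and Previato [9]. Its closest relative is the $2\times2$ Lax pair for one real quadric given by Jovanović [10]. Similar matrices occur for Neumann systems on Stiefel varieties [11], and intersections of confocal quadrics are treated in [12]. The ADHM quadrics, with the metric induced on them, are not of these types. Related hidden symmetries in four dimensions are known for the Eguchi–Hanson metric [13] and for self-dual Plebański–Demiański metrics [14].

Section 2 puts the exact equations of motion in a convenient form. Section 3 contains the Lax pair, the integrability theorem and the scattering orbits. The potential is included in section 4. The proofs that the integrals commute and are independent are given in the appendix.

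## 2 Two dyonic instantons as an abelian quotient

### 2.1 The exact metric and potential

We represent quaternions by $2\times2$ complex matrices and drop the centre of mass. The ADHM data for two SU(2) instantons are four quaternions obeying

$$
\bar v_1v_2-\bar v_2v_1=2(\bar\sigma\tau-\bar\tau\sigma).\tag{1}
$$

At large separation the instantons sit at $\pm\tau$ and have sizes $|v_1|$ and $|v_2|$. The data are taken modulo O(2). A rotation turns $(v_1,v_2)$ through an angle $\theta$ and $(\tau,\sigma)$ through $2\theta$, and the reflection changes the signs of $v_2$ and $\sigma$.

We take two facts from the literature. Up to normalisation, the metric is the quotient by O(2) of the metric induced on (1) by $|dv_1|^2+|dv_2|^2+|d\tau|^2+|d\sigma|^2$ [15, 16, 5]. The potential is the squared norm of the Killing vector of the global gauge rotation selected by the Higgs field [3].

Collect the data in a complex $4\times2$ matrix, and introduce two diagonal matrices:

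$$
X=\frac1{\sqrt2}\begin{pmatrix}v_1+iv_2\\ \tau+i\sigma\end{pmatrix},\qquad
P=\mathrm{diag}(1,1,2,2),\qquad M=\mathrm{diag}(m,-m,0,0).\tag{2}
$$

Here $i$ is the ordinary imaginary unit, and $m$ is the Higgs expectation value, equal to $v/2$ in the conventions of [4]. We write $\|X\|^2=\mathrm{tr}\,X^\dagger X$, and a subscript $0$ on a matrix denotes its traceless part. Equation (1) becomes

$$
\mu:=(X^\dagger PX)_0=0,\tag{3}
$$

and SO(2) acts by $X\to e^{i\theta P}X$. The Lagrangian is $\frac12\big((ds/dt)^2-V\big)$, with

$$
ds^2=\|dX\|^2-\frac{(\mathrm{Im\,tr}\,X^\dagger P\,dX)^2}{N_A},\qquad V=\|(M-\varphi P)X\|^2,\tag{4}
$$

where $N_A=\|PX\|^2$ and $\varphi=\mathrm{tr}(X^\dagger MPX)/N_A$.

It costs nothing to let $X$ be an $n\times2$ matrix, $n\ge2$, and $P=\mathrm{diag}(p_1,\dots,p_n)$ with arbitrary positive integer weights. We call the resulting quotient $\mathcal M(p)$. It is a hyperkähler cone of dimension $4n-4$, and we work on its smooth part.

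The centred SU(2) moduli space is $\mathcal M(1,1,2,2)$ divided by the reflection. Two Sp(N) instantons also have ADHM group O(2) (see e.g. [17]). The double cover of their moduli space is $\mathcal M(1,\dots,1,2,2)$, with $2N$ unit weights and $M=\mathrm{diag}(m_1,-m_1,\dots,m_N,-m_N,0,0)$.

### 2.2 Equations of motion and symmetries

We lift each orbit so that its velocity $Y=\dot X$ is orthogonal to the gauge direction. Phase space is then $\Sigma/\mathrm U(1)$, where $\Sigma$ is the set of $(X,Y)$ with $X\neq0$ and

$$
\mu=0,\qquad \dot\mu=(X^\dagger PY+Y^\dagger PX)_0=0,\qquad \mathrm{Im\,tr}\,X^\dagger PY=0.\tag{5}
$$

The last condition is Gauss' law. The normals to (3) are $PX\sigma_a$, with $\sigma_a$ the Pauli matrices. They are mutually orthogonal and have squared norm $N_A$. The set $\Sigma$ is a vector bundle over the cone on a complex Stiefel manifold, so it is a connected real-analytic manifold.

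Since $\varphi$ minimises $\|(M-\varphi P)X\|^2$, it may be held fixed in computing the force. The equation of motion is therefore

$$
\ddot X=PX\Lambda-(M-\varphi P)^2X,\tag{6}
$$

where the traceless Hermitian multiplier $\Lambda$ is uniquely fixed by $\ddot\mu=0$.

For $M=0$ there are several evident integrals. One is the energy $H=\frac12\|Y\|^2$. Right multiplication by SU(2) gives three momenta $R_a$. If a weight occurs $n_\alpha$ times, the corresponding rows $X_\alpha$ can be rotated by $\mathrm U(n_\alpha)$, which gives the conserved Hermitian matrix

$$
F_\alpha=i\,(Y_\alpha X_\alpha^\dagger-X_\alpha Y_\alpha^\dagger).\tag{7}
$$

For SU(2) instantons these symmetries form $\mathrm{SU}(2)^3\times\mathrm U(1)$, up to finite groups. Its momenta supply at most seven independent commuting functions. The energy and the kinetic energy on the base of the cone supply two more. Integrability requires twelve.

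## 3 Dynamics without the potential

### 3.1 The Lax pair

Set $M=0$. Let $\epsilon=i\sigma_2$, let a star denote entrywise complex conjugation, and define

$$
\hat X=\begin{pmatrix}X\\X^*\epsilon\end{pmatrix},\qquad
\hat Y=\begin{pmatrix}Y\\Y^*\epsilon\end{pmatrix},\qquad
\hat P=\begin{pmatrix}P&0\\0&-P\end{pmatrix}.
$$

Every $2\times2$ matrix satisfies $\epsilon^TA^T\epsilon=\mathrm{adj}A=\mathrm{tr}A-A$. Because $\Lambda$ is traceless and Hermitian, this gives $\Lambda^*\epsilon=-\epsilon\Lambda$, so (6) becomes

$$
\ddot{\hat X}=\hat P\hat X\Lambda.\tag{8}
$$

The same identity gives, for any function $f$,

$$
\hat X^\dagger f(\hat P)\hat Y=X^\dagger f(P)Y+\mathrm{adj}\big(Y^\dagger f(-P)X\big).\tag{9}
$$

In particular,

$$
\hat X^\dagger\hat P\hat X=2\mu,\qquad
\hat X^\dagger\hat P\hat Y=\dot\mu+i\,\mathrm{Im\,tr}(X^\dagger PY).\tag{10}
$$

Both matrices vanish on $\Sigma$. This is the purpose of the doubling. The undoubled matrix $X^\dagger PY$ has a traceless anti-Hermitian part which is not constrained, and which would spoil the calculation below.

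Put $\hat Z=(\hat X,\hat Y)$ and define the $4\times4$ matrices, written in $2\times2$ blocks,

$$
G(w)=\hat Z^\dagger(w-\hat P^{-1})^{-1}\hat Z,\quad
J=\begin{pmatrix}0&-i\\ i&0\end{pmatrix},\quad
B_0=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad
B_1=\begin{pmatrix}0&\Lambda\\0&0\end{pmatrix}.
$$

Equation (8) says $\dot{\hat Z}=\hat ZB_0+\hat P\hat ZB_1$. We also have

$$
\hat P(w-\hat P^{-1})^{-1}=w^{-1}\big[(w-\hat P^{-1})^{-1}+\hat P\big].
$$

With $B=B_0+B_1/w$ and $K=\hat Z^\dagger\hat P\hat Z=-G(0)$, it follows for real $w$ that

$$
\dot G=GB+B^\dagger G+w^{-1}\big(KB_1+B_1^\dagger K\big).
$$

By (10), only the lower right block of $K$ is nonzero, so $KB_1=B_1^\dagger K=0$. Since $JB^\dagger=-BJ$, the matrix $L(w)=JG(w)$ obeys

$$
\boxed{\ \dot L(w)=[L(w),B(w)].\ }\tag{11}
$$

Hence all the coefficients in

$$
\det\big(\lambda-L(w)\big)=\lambda^4-c_1(w)\lambda^3+c_2(w)\lambda^2-c_3(w)\lambda+c_4(w)\tag{12}
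$$

are conserved, for every $w$.

### 3.2 Complete integrability

Let $a_\alpha$ be the distinct values of $1/p_j$, with multiplicities $n_\alpha$. The rational function $c_k$ has four properties.

- It is even in $w$, as shown in appendix A.1.
- It is $O(w^{-k})$ at infinity.
- It vanishes at $w=0$, because $L(0)=-JK$ is nilpotent.
- Its only poles are at $\pm a_\alpha$, of order at most $\min(k,n_\alpha)$, because the residue of $L$ there has rank at most $n_\alpha$.

Call the real vector space of such functions $\mathcal V_k$. With $d_k=\sum_\alpha\min(k,n_\alpha)$,

$$
\dim\mathcal V_k=d_k-1\quad(k=1,2),\qquad \dim\mathcal V_k=d_k-2\quad(k=3,4).\tag{13}
$$

The map $(X,Y)\to(sX,Y/s)$ conjugates $L$, so $c_k$ has degree $k$ in the velocities. Its coordinates in $\mathcal V_k$ are therefore Killing tensors of rank $k$.

**Theorem 1.** *For all positive integer weights, the geodesic flow on $\mathcal M(p)$ is Liouville integrable. The coordinates of $c_1,\dots,c_4$, the functions $H$ and $R_3$, and the coefficients of the characteristic polynomials of the leading principal submatrices of the $F_\alpha$ are in involution. Among them are $4n-4$ functions which are independent on a dense open subset of phase space.*

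Involution is proved in appendix A.1 and independence in appendix A.2.

For two SU(2) instantons, put $D=(w^2-1)(w^2-\frac14)$. Then

$$
\begin{aligned}
c_1&=\frac{w^2I_1}{D},& c_2&=\frac{w^2(I_2+I_3w^2+I_4w^4)}{D^2},\\
c_3&=\frac{w^2(I_5+I_6w^2)}{D^2},\qquad& c_4&=\frac{w^2(I_7+I_8w^2)}{D^2}.
\end{aligned}\tag{14}
$$

The twelve integrals are $I_1,\dots,I_8$, the energy, and one component of each of the three SU(2) momenta.

The reflection in O(2) exchanges the two halves of $\hat Z$, up to unitary rotations of rows of equal weight. It sends $G(w)$ to $-G(-w)$ and thus $c_k$ to $(-1)^kc_k$. After squaring $I_1$, $I_5$ and $I_6$, we have a complete set of integrals on the physical moduli space itself.

Theorem 1 also applies to the base $\|X\|=1$ of the cone. For pairwise coprime weights this is the compact 3-Sasakian manifold $\mathcal S(p)$ of [18]. All our integrals except $H$ are invariant under $(X,Y)\to(sX,Y/s)$ and $Y\to Y+sX$. They therefore depend neither on the radius nor on its momentum, and they give $4n-5$ independent commuting integrals on the base. Thus *the geodesic flow of every Einstein manifold $\mathcal S(p)$ is Liouville integrable*. For $n=3$ these are Eschenburg spaces, on which integrable flows were known for metrics obtained by submersion from SU(3) [19].

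### 3.3 Exact scattering orbits

We now integrate the motion explicitly for two instantons of equal size and orthogonal orientation moving in a plane. This sector is

$$
X=\begin{pmatrix}\xi_0&0\\0&0\\ \xi_+&0\\0&\xi_-\end{pmatrix},\qquad |\xi_0|^2+2|\xi_+|^2=2|\xi_-|^2.\tag{15}
$$

It is preserved by (6) for any $m$, with $\Lambda$ diagonal. In the usual gauge $\tau\cdot\sigma=0$, $|\tau|\ge|\sigma|$, the product $\xi_+\xi_-$ is real and non-negative. The common size $\rho$ and the position $\tau$, regarded as a complex number, are

$$
\rho=\frac{|\xi_0|}{\sqrt2},\qquad |\tau|=\frac{|\xi_+|+|\xi_-|}{\sqrt2},\qquad 2\arg\tau=\arg\xi_+-\arg\xi_-.\tag{16}
$$

At $\xi_+=0$ the instantons merge into an axially symmetric ring. The momenta $j_a=\mathrm{Im}(\xi_a^*\dot\xi_a)$ are conserved, and Gauss' law reads $j_0+2j_++2j_-=0$.

Take $m=0$ and uncharged instantons, so that $j_0=0$ and $j_\pm=\pm j$ with $j\ge0$. Put $r=\|X\|$ and $S=|\xi_0|^2/(2|\xi_-|^2)\in[0,1]$. The conserved speed $u$ satisfies

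$$
u^2=\dot r^2+\frac{r^2(4-S)\,\dot S^2}{4S(1-S)(2+S)^2}+\frac{j^2}{r^2}\,\frac{4-S^2}{1-S}.
$$

As on any cone, a non-radial geodesic has $r=r_0/\sin s$. Here $s\in(0,\pi)$ is arclength on the base, with $ds=r_0u\,dt/r^2$. Setting $\beta=j/(r_0u)$, we find

$$
\Big(\frac{dS}{ds}\Big)^2=\frac{4S(2+S)^2f(S)}{4-S},\qquad
\frac{d\arg\tau}{ds}=\frac\beta2\,\frac{4-S^2}{1-S},\tag{17}
$$

where $f(S)=1-S-\beta^2(4-S^2)$.

Suppose the size tends to a constant $\rho_{\rm in}>0$ in the far past. Then $S\simeq(1-4\beta^2)s^2$ as $s\to0$, and $\rho^2=Sr^2/(2+S)$ gives $2\rho_{\rm in}^2=r_0^2(1-4\beta^2)$. In the same limit $|\tau|^2\,d\arg\tau/dt\to2j$, so the impact parameter of $\tau$ is $b=2j/u$. Hence

$$
r_0^2=b^2+2\rho_{\rm in}^2,\qquad \beta=b/2r_0.
$$

The variable $S$ rises to the unique zero $S_*\in(0,1]$ of $f$ and then returns to $0$. The arclength this takes, and the angle swept out by $\tau$ when $b>0$, are the elliptic integrals

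$$
\ell=\int_0^{S_*}\frac{\sqrt{4-S}\;dS}{(2+S)\sqrt{Sf(S)}},\qquad
\Delta=\frac\beta2\int_0^{S_*}\frac{(2-S)\sqrt{4-S}\;dS}{(1-S)\sqrt{Sf(S)}}.\tag{18}
$$

As $b\to\infty$ we have $S_*\to0$ and $\Delta\to\pi$, which is undeflected motion. As $b\to0$ we have $1-S_*\simeq3\beta^2$. The upper endpoint then dominates and gives $\Delta\to\pi/2$, which is right-angle scattering.

The return to $S=0$ occurs at a finite time if $\ell<\pi$. To check this, write

$$
f=(S_*-S)\big(1-\beta^2(S+S_*)\big),\qquad \beta^2=\frac{1-S_*}{4-S_*^2}.
$$

Since $\beta^2(4+S_*)\le1$, the ratio $(4-S)/(1-\beta^2(S+S_*))$ is largest at $S=0$, where it equals $4(4-S_*^2)/(4-S_*)$. The remaining integral is

$$
\int_0^{S_*}\frac{dS}{(2+S)\sqrt{S(S_*-S)}}=\frac{\pi}{\sqrt{2(2+S_*)}},
$$

and therefore

$$
\ell\le\pi\sqrt{\frac{4-2S_*}{4-S_*}}<\pi.\tag{19}
$$

Geodesics which reach zero size were already exhibited in [5]. Equation (19) shows that for these incoming states *collapse occurs at every impact parameter, however large*. It takes place at $|\tau|=\sqrt{b^2+2\rho_{\rm in}^2}\,/\sin\ell$.

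## 4 Dynamics with the potential

### 4.1 Charged scattering and oscillating rings

For $m\ne0$ the momenta $j_a$ of the sector (15) are still conserved, and $j_0$ is proportional to the electric charge. An orbit of energy $E$ obeys $|\xi_a|^2\ge j_a^2/2E$, so charged instantons in this sector cannot collapse. They can pass through the ring only if $j_+=0$, that is, if their orbital angular momentum $j_+-j_-$ equals $j_0/2$. A head-on collision has $j_+=j_-$, so for nonzero charge it never reaches the configuration responsible for right-angle scattering.

To decide the question of integrability we need exact solutions outside this sector. Take

$$
X=X_0\,h(t),\qquad X_0=\begin{pmatrix}1&0\\1&0\\0&1\\0&0\end{pmatrix},\tag{20}
$$

with $h$ a quaternion. Since $X_0^\dagger PX_0=2$, the conditions (5) hold, and $\varphi=0$. With $\Lambda=\kappa\,h^{-1}\sigma_3h$, the first two rows of (6) give $\ddot h=(\kappa-m^2)h$, and the third gives $\ddot h=-2\kappa h$. So (20) is a solution when

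$$
\ddot h=-\omega^2h,\qquad \omega^2=\tfrac23m^2,\qquad \Lambda=\tfrac12\omega^2\,h^{-1}\sigma_3h.\tag{21}
$$

This is a breathing and tumbling ring, whose axis in the gauge group is perpendicular to the Higgs field. It is a charge-two analogue of the oscillating instanton of [4]; rotating charge-two solutions were also considered in [5].

The last row $\eta$ of $X$ vanishes on (20), and its equation of motion is proportional to $\eta$. Its linearisation therefore closes on itself:

$$
\ddot\eta=\omega^2\,\eta\,h^{-1}\sigma_3h.\tag{22}
$$

For diagonal $h$, one component of $\eta$ oscillates and the other grows as $e^{\omega t}$. For general $h$ the two are coupled, and this coupling obstructs integrability.

### 4.2 Absence of a complete set of integrals

We complexify phase space by treating $X^\dagger$ and $Y^\dagger$ as independent matrices, imposing (5), and dividing by $\mathbb C^*$. We keep the open set on which $N_A$ and $|v_1|^2+|v_2|^2$ are nonzero. There the action is free and proper, and the quotient is a complex symplectic manifold with a holomorphic Hamiltonian.

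**Theorem 2.** *For every nonzero Higgs expectation value, the system of two SU(2) or Sp(N) dyonic instantons has no complete set of independent commuting integrals which are meromorphic on this phase space. In particular, it has no such set rational in the ADHM data and their velocities.*

We use the theorem of Morales-Ruiz and Ramis [20]. Suppose a holomorphic Hamiltonian system has a complete set of commuting integrals, meromorphic and functionally independent in a neighbourhood of a non-constant complex orbit, though not necessarily independent on the orbit itself. Then the differential Galois group of the linearised equation along that orbit has an abelian identity component.

The Galois group contains the monodromy group, and its identity component has finite index. For any two monodromies $T_1,T_2$ there must then be some $k\ge1$ for which $T_1^k$ and $T_2^k$ commute. The same must hold for the closed subsystem (22), whose solution space is a quotient of the full one.

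The calculation leading to (21) remains valid for any invertible complex matrix $h$, with $X^\dagger$ replaced by $(\mathrm{adj}\,h)X_0^\dagger$. Choose units with $\omega=1$ and take

$$
h=\begin{pmatrix}\cos t&\frac12\sin t\\0&\cos t\end{pmatrix},\qquad
h^{-1}\sigma_3h=\begin{pmatrix}1&\tan t\\0&-1\end{pmatrix}.
$$

Here $N_A=6\cos^2t$ and $|v_1|^2+|v_2|^2=2\cos^2t$. The orbit lies in phase space for all $t\in\mathbb C/2\pi\mathbb Z$ with $\cos t\ne0$. Equation (22) becomes

$$
\ddot\eta_1=\eta_1,\qquad \ddot\eta_2+\eta_2=\eta_1\tan t.\tag{23}
$$

Solutions with $\eta_1=0$ are combinations of $\cos t$ and $\sin t$, and are fixed by all monodromies. Consider also the solution

$$
\psi=\Big(e^t,\ \int^t\sin(t-t')\,e^{t'}\tan t'\,dt'\Big).
$$

Let $T_1$ be continuation from $t$ to $t+2\pi$ along a line above the real axis. Modulo the fixed solutions, $T_1\psi=e^{2\pi}\psi$. Let $T_2$ be continuation around $t=\pi/2$. The residue of the integrand gives

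$$
T_2\psi=\psi+\psi_0,\qquad \psi_0=\big(0,\ 2\pi i\,e^{\pi/2}\cos t\big).
$$

Consequently

$$
(T_1^kT_2^k-T_2^kT_1^k)\,\psi=k\,(1-e^{2\pi k})\,\psi_0\neq0
$$

for every $k\ge1$. This proves Theorem 2 for SU(2). For Sp(N), order the eigenvalues of $M$ so that $m_1\neq0$, and set the additional rows of $X_0$ to zero. Equations (21)–(23) are unchanged, so the same proof applies.

## 5 Discussion, conclusions and outlook

The geodesic motion of two instantons is completely integrable on the whole moduli space. This is not a consequence of the symmetries of section 2.2, which account for at most nine of the twelve integrals. Any Higgs expectation value destroys meromorphic integrability, so the dyonic problem posed in [4] has no solution of the same kind.

Two limitations should be stated. Theorem 2 excludes meromorphic integrals, but it does not prove that real orbits are chaotic. Also, the collapse found in section 3.3 belongs to the geodesic approximation. In the field theory, the shrinking of an instanton is known to receive logarithmic corrections [21].

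It would be interesting to obtain the general two-instanton scattering map from the spectral curve (12), and to see whether the cubic and quartic integrals survive quantisation. For three or more instantons the ADHM group is non-abelian and our construction does not apply, so integrability remains open there.

## A Appendix: technical details

### A.1 Poisson brackets

We first treat the $2n$ rows $z_j=(x_j,y_j)$ of $\hat Z$ as independent and unconstrained, with $y_j$ conjugate to $x_j$. This step is the standard argument of [8, 9]. Let $\hat a_j$ be the diagonal entries of $\hat P^{-1}$.

For Hermitian $T$, the function $\frac12zTz^\dagger$ generates $\dot z=-izTJ$. For real $w$, the function $f_k(w)=\mathrm{tr}\,L(w)^k/2k$ therefore generates

$$
\dot z_j=\frac{z_jU}{w-\hat a_j},\qquad U=-iL(w)^{k-1}.
$$

Since $G(w)U+U^\dagger G(w)=0$, partial fractions give

$$
\dot G(w')=\frac{G(w')U+U^\dagger G(w')}{w-w'}.\tag{24}
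$$

As $JU^\dagger=-UJ$, this flow conjugates $L(w')$. So all the $f_k(w)$ commute.

Next we tie the two halves together. With $\mathcal E=\mathrm{diag}(\epsilon,\epsilon)$, the map

$$
\iota:\begin{pmatrix}Z\\Z'\end{pmatrix}\mapsto\begin{pmatrix}-Z'^*\mathcal E\\ Z^*\mathcal E\end{pmatrix}
$$

is a canonical involution. Its fixed set $Z'=Z^*\mathcal E$ is the flat phase space of $Z=(X,Y)$, with twice the usual symplectic form. The involution sends $G(w)$ to $-\mathcal E^TG(-w)^T\mathcal E$. Since $J^T=-J$, it sends $L(w)$ to a conjugate of $L(-w)^T$. This proves that the $c_k$ are even on the fixed set.

It also shows that $f_k(w)+f_k(-w)$ is $\iota$-invariant, so that its flow is tangent to the fixed set. The restricted functions, and hence the $c_k$, commute in the flat phase space of $(X,Y)$.

The flat flows of $H$ and $R_3$ conjugate $L$, and those of $F_\alpha$ leave it fixed. The functions $H$ and $R_3$ commute with each other and with the $F_\alpha$. The invariants of the nested submatrices of $F_\alpha$ are the commuting Gelfand–Tsetlin functions [22]. So all the functions in Theorem 1 commute in the flat bracket.

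It remains to impose the constraints. Each of these functions $f$ satisfies

$$
\{f,\mu\}=0\quad\text{on }\Sigma.\tag{25}
$$

For $H$, $R_3$ and $F_\alpha$ this is immediate from (5). For the $c_k$, put $w'=0$ in (24). On $\Sigma$ the first block row and first block column of $G(0)$ vanish. Hence the upper left block of $\dot G(0)$ vanishes, and by (10) this block is the variation of $-2\mu$.

The matrix of brackets between the components of $\mu$ and of $\dot\mu$ is a nonzero multiple of $N_A\delta_{ab}$. By (25), at a point of $\Sigma$ the Hamiltonian vector field of $f$ can be made tangent to $\{\mu=\dot\mu=0\}$ by adding Hamiltonian vector fields of the components of $\mu$ alone. Again by (25), this correction annihilates every other function in our list. The constrained brackets thus equal the flat ones, and vanish. The functions are gauge invariant, so they descend to commuting functions on $\Sigma/\mathrm U(1)$.

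### A.2 Independence of the integrals

The main step is to show that

$$
c=(c_1,\dots,c_4):\ \Sigma\to\mathcal V_1\oplus\dots\oplus\mathcal V_4\tag{26}
$$

is a submersion on a dense open set. As $\Sigma$ is connected and analytic, one point suffices. We use induction on $n$, adding one small row at a time.

**Two rows.** Write $a_j=1/p_j$. Up to gauge, $X=P^{-1/2}h$ and $Y=Xq$, with quaternions $h\neq0$ and $q$. By (9),

$$
G=C^\dagger\begin{pmatrix}g_+&0\\0&g_-\end{pmatrix}C,\qquad C=h\,(1,\ q),\qquad
g_\pm=\frac{(a_1+a_2)\,w}{(w\mp a_1)(w\pm a_2)}.
$$

The matrix $\nu=CJC^\dagger=ih(q-\bar q)\bar h$ is an arbitrary traceless Hermitian matrix. In terms of it,

$$
c_1=(g_+-g_-)\,\nu_{11},\qquad c_2=g_+g_-\det\nu,\qquad c_3=c_4=0.
$$

Here $\mathcal V_3=\mathcal V_4=0$ and $\dim\mathcal V_2=1$. The space $\mathcal V_1$ is one-dimensional if $a_1\ne a_2$ and zero otherwise. So (26) is generically a submersion.

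For generic $q$, the matrix $L$ has a semisimple double eigenvalue zero. Its projector does not depend on $w$:

$$
E_0=W(W^\dagger JW)^{-1}W^\dagger J,\qquad W=\begin{pmatrix}-q\\1\end{pmatrix},\qquad W^\dagger JW=i(\bar q-q).\tag{27}
$$

**The old Lax matrix near the new pole.** Assume the claim for $n$ rows. Add a row $z=(x,y)$ of inverse weight $a$, and suppose $a$ occurs $r\geq0$ times among the old rows. If $r\ge4$ the target of (26) is unchanged, and we may take $z=0$. If $r\le3$, the target gains $4-r$ coordinates, namely the coefficients of $(w-a)^{-r-1}$ in $c_{r+1},\dots,c_4$.

For the old system put

$$
\gamma_0=1,\qquad \gamma_k=\lim_{w\to a}(w-a)^{\min(k,r)}c_k(w).
$$

Whenever $\mathcal V_k\ne0$, the functional $\gamma_k$ is nonzero on it, as one sees by evaluating it on $w^2\prod_\alpha(w^2-a_\alpha^2)^{-\min(k,n_\alpha)}$. By the induction hypothesis these $\gamma_k$ can be given generic values. In particular we may take $\gamma_r\neq0$, because (13) gives $\mathcal V_r\ne0$ when $1\le r\le3$.

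The residue of $L$ at $a$ then has rank $r$ and exactly $r$ nonzero eigenvalues. Near $a$, the spectral projectors of $(w-a)L(w)$ split $L$ holomorphically into a divergent block of size $r$ and a regular block of size $4-r$. The value $L_f$ of the regular block at $a$ satisfies

$$
(-1)^r\gamma_r\det(\lambda-L_f)=\sum_{k\ge r}(-1)^k\gamma_k\lambda^{4-k}.
$$

If $n\ge3$, the constant term $\gamma_4$ is generic, so $L_f$ has $4-r$ simple eigenvalues. If $n=2$, it has the double eigenvalue zero of (27), and $2-r$ simple nonzero eigenvalues because $\gamma_2$ is generic. Let $\lambda_i$ be the distinct eigenvalues and $E_i$ their projectors.

**Adding the row.** The constraints (5) have independent differentials in the old rows and are quadratic in $z$. The new $\Sigma$ is therefore locally parametrised by a point of the old $\Sigma$ and a small $z$, with the old rows shifted by $O(|z|^2)$.

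A pole of order $r+1$ can only come from the rank-one term $Jz^\dagger z/(w-a)$ of $L$. The formula for a rank-one change of a determinant shows that its coefficient in (12) is

$$
(-1)^{r+1}\gamma_r\sum_i\frac{\det(\lambda-L_f)}{\lambda-\lambda_i}\,Q_i+O(|z|^4),\qquad Q_i=zE_iJz^\dagger.\tag{28}
$$

The polynomials multiplying the $Q_i$ are linearly independent. The $Q_i$ are functionally independent: treating $z$ and $z^\dagger$ as independent, they are nonzero forms in the disjoint sets of variables $(zE_i,\,E_iJz^\dagger)$. For $n\ge3$, the leading terms of all $4-r$ new coordinates are thus independent functions of $z$.

For $n=2$, equation (28) accounts for the new coordinates in $c_{r+1},\dots,c_3$, and one more is needed. The new $\mathcal V_4$ is one-dimensional, with coordinate

$$
\lim_{w\to\infty}w^4c_4=\det(\hat Z^\dagger\hat Z)=\Pi^2,\qquad \Pi=\|X\|^2\min_{q'\in\mathbb H}\|Y-Xq'\|^2.
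$$

This follows from (9), which shows that $\hat X^\dagger\hat X=\|X\|^2$, that $\hat Y^\dagger\hat Y=\|Y\|^2$, and that $\hat X^\dagger\hat Y$ is a quaternion. Where $\Pi>0$ we may use $\Pi$ itself as the coordinate. With $\zeta=zW=y-xq$,

$$
\Pi=\|X\|^2\,\zeta\zeta^\dagger+O(|z|^4),\qquad Q_0=\zeta\,\big(i(\bar q-q)\big)^{-1}\zeta^\dagger.
$$

The first form is definite and the second indefinite, so they are independent functions of $\zeta$. The other $Q_i$ involve only the complementary components of $z$. Again we have $4-r$ independent leading terms.

Now replace $z$ by $\delta z$ and divide the new coordinates by $\delta^2$. As $\delta\to0$, the Jacobian of (26) tends to a block triangular matrix. One diagonal block is the old Jacobian and the other is the Jacobian of the leading terms. Both have full rank, so the rank is full for small $\delta\neq0$. This completes the induction.

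**The remaining integrals.** The nonzero eigenvalues of $F_\alpha$ are those of the residue of $L$ at $a_\alpha$. Their elementary symmetric functions are the corresponding $\gamma_k$ with $k\le\min(n_\alpha,4)$, the last of which is generic. So $F_\alpha$ generically has $\min(n_\alpha,4)$ distinct nonzero eigenvalues.

Every interlacing pattern of eigenvalues of the nested submatrices occurs on its $\mathrm U(n_\alpha)$ orbit [22]. The submatrix of size $l$ has $\min(l,4)$ free eigenvalues. The number of independent Gelfand–Tsetlin functions on the orbit is therefore

$$
\sum_{l=1}^{n_\alpha-1}\min(l,4)=4n_\alpha-\sum_{k=1}^4\min(k,n_\alpha).
$$

Three commuting group actions preserve $c$: the groups $\mathrm U(n_\alpha)$, the right SU(2), and the scaling $(X,Y)\to(sX,Y/s)$. The first changes only the Gelfand–Tsetlin functions, the second only $R_3$, and the third only $H$. Generically $H$ and the vector $(R_a)$ are nonzero. These functions are then independent of each other and of $c$. By (13), the total number of independent integrals is

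$$
\Big(\sum_kd_k-6\Big)+\Big(4n-\sum_kd_k\Big)+2=4n-4.
$$

This completes the proof of Theorem 1.
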